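\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\def\EE{\mathbb E}
\def\FF{\mathbb F}
\def\eps{\varepsilon}
\def\sA{\mathsf A}
\def\sB{\mathsf B}
\def\sC{\mathsf C}
\def\sV{\mathsf V}
\def\sW{\mathsf W}
\def\sX{\mathsf X}
\def\sY{\mathsf Y}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\QS}{\mathsf{QS}_2^p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\proof}{\noindent{\bf Proof}~~}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1}~~}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{On Gibbs Responses for Removing Competing Provers from Protocols with Quantum Advice}
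\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given a referee who holds a trusted quantum advice state and receives one quantum message from each of two competing provers, we ask which languages can be decided in polynomial time. These languages form the class $\QS/\cls{qpoly}$. Aaronson (2006) bounded the power of advice with a single prover, and left open whether competing provers make every language decidable. We show that they do not: $\QS/\cls{qpoly}\subseteq\cls{PSPACE/poly}$. The reason is that the value of a game with messages of $a$ and $b$ qubits can be estimated, without the provers, from $O(ab^2)$ copies of the advice. For one prover $O(a)$ copies suffice, which gives the tight bound for random access codes that Aaronson conjectured. We also construct a unitary oracle relative to which $\cls{QMA/qpoly}\not\subseteq\QS/\cls{poly}$. Our main tool is the potential function of randomized fictitious play, which we treat as an observable on the samples.
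\end{abstract}

\section{Introduction}\label{intro}
Let $\sA$, $\sB$ and $\sC$ be quantum registers, and let $R$ be an operator on $\sC\otimes\sA\otimes\sB$ with $0\preceq R\preceq I$. A referee holds $\sC$ in a state $\alpha$, called the \emph{advice}. A yes-prover sends a state $\rho$ in $\sA$, a no-prover sends a state $\sigma$ in $\sB$, and the referee accepts with probability $\Tr R(\alpha\otimes\rho\otimes\sigma)$. By the minimax theorem this game has a value,
\begin{equation}\label{saddle}
v_R(\alpha)=\max_{\rho}\min_{\sigma}\Tr R(\alpha\otimes\rho\otimes\sigma)=\min_{\sigma}\max_{\rho}\Tr R(\alpha\otimes\rho\otimes\sigma).
\end{equation}
A language $L$ is in $\QS/\cls{qpoly}$ if there are a polynomial-time quantum referee, with operator $R_x$ on input $x$, and states $\alpha_n$ of $\poly(n)$ qubits such that, for all $x\in\{0,1\}^n$,
\begin{equation}\label{promise}
x\in L\ \Rightarrow\ v_{R_x}(\alpha_n)\ge\tfrac23,\qquad x\notin L\ \Rightarrow\ v_{R_x}(\alpha_n)\le\tfrac13 .
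\end{equation}
Without advice one obtains $\QS$, also known as $\cls{QRG}(1)$. Without the no-prover one obtains $\cls{QMA/qpoly}$. The suffix $/\cls{poly}$ means that the advice is a string. The suffix $/\cls{rpoly}$ means that it is a random string, of which the provers know only the distribution.

An upper bound on a class need not survive the addition of quantum advice. Raz \cite{R05} proved that two-message quantum interactive proofs with such advice give $\cls{ALL}$, the class of all languages. So the inclusion $\QS\subseteq\cls{PSPACE}$ of Jain and Watrous \cite{JW09} does not by itself bound $\QS/\cls{qpoly}$.

Aaronson \cite{A06} proved $\cls{QMA/qpoly}\subseteq\cls{PSPACE/poly}$. He also proposed the \emph{quantum advice hypothesis}: a natural class that becomes $\cls{ALL}$ with quantum advice does so with randomized advice too. He named $\QS$ and $\cls{QMA}(2)$ as open cases \cite[Sections 1.3 and 5]{A06}. To our knowledge, the possibility $\QS/\cls{qpoly}=\cls{ALL}$ has not been excluded since.

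We settle the case of $\QS$. Our method comes from the analysis of randomized fictitious play by Grigoriadis and Khachiyan \cite{GK95} and by Elbassioni, Makino, Mehlhorn and Ramezani \cite{EMMR13}. There, a player responds to the opponent's samples with a Gibbs distribution, whose normalization factor records how well those samples can be exploited. When the samples are quantum states, this factor is an operator, and the referee can measure it instead of hearing from the player.

\section{Our Result}\label{result}
We work under the following conventions.\smallskip

(A1) The provers know $\alpha$, but the three registers are in a product state, as in (\ref{saddle}). The registers $\sA$ and $\sB$ have $a\ge1$ and $b\ge1$ qubits.

(A2) Circuits use a fixed finite set of gates whose entries can be approximated to $\ell$ bits in time $\poly(\ell)$.\smallskip

The theorem below answers Aaronson's question for $\QS$.

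\begin{theorem}\label{main}
$\QS/\cls{qpoly}\subseteq\cls{PSPACE/poly}$. In particular $\QS/\cls{qpoly}\ne\cls{ALL}$, so the quantum advice hypothesis holds for $\QS$.
\end{theorem}

It follows from a statement about measurements in which the size of $\sC$ plays no role.

\begin{theorem}\label{copies}
For every $R$ and every $\eps\in(0,1]$ there is an operator $0\preceq G\preceq I$ on $k=O(ab^2/\eps^6)$ copies of $\sC$ such that
\[
\left|\Tr(G\alpha^{\otimes k})-v_R(\alpha)\right|\le\eps\qquad\mbox{for all states }\alpha .
\]
If the no-prover is absent, $k=O(a/\eps^2)$ copies suffice.
\end{theorem}

Aaronson and Drucker \cite{AD14} showed $\cls{BQP/qpoly}\subseteq\cls{QMA/poly}$. One might therefore hope to strengthen Theorem~\ref{main} by letting the provers supply the advice themselves. This cannot be done by an argument that holds for all unitary oracles, in the sense of \cite{AK07}.

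\begin{theorem}\label{oracle}
Relative to some unitary oracle, $\cls{QMA/qpoly}\not\subseteq\QS/\cls{poly}$. Hence, relative to the same oracle, $\cls{QMA/qpoly}\ne\cls{QMA/poly}$ and $\QS/\cls{qpoly}\ne\QS/\cls{poly}$.
\end{theorem}

It also matters that the referee is silent. In the class $\cls{QMAM}$ \cite{MW05}, a single prover sends a register, receives public coins, and sends a second register, after which the verifier measures. As in \cite{A06}, public coins are independent of the advice. Combining the protocols of \cite{R05} and \cite{MW05} shows that the hypothesis fails for this class.

\begin{proposition}\label{coin}
$\cls{QMAM/qpoly}=\cls{ALL}$, whereas $\cls{QMAM/rpoly}\ne\cls{ALL}$.
\end{proposition}

We do not settle Aaronson's other case, $\cls{QMA}(2)$.

\section{Applications in communication and proof systems}\label{App}

\subsection{One-way communication and random access codes}
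Let $f(X,Y)$ be a Boolean function, possibly partial. Alice knows $X$ and sends $c$ qubits to Bob, who knows $Y$. Two provers, who know both inputs, send Bob $a$ and $b$ qubits. The value of the resulting game must be at least $\frac23$ if $f(X,Y)=1$ and at most $\frac13$ if $f(X,Y)=0$. Let $\mathrm Q^1(f)$ be the bounded-error quantum one-way complexity of $f$ without provers.

\begin{corollary}\label{comm}
If $f$ has such a protocol, then $\mathrm Q^1(f)=O(cab^2)$. If only the yes-prover is used, then $\mathrm Q^1(f)=O(ca)$.
\end{corollary}
\proof
Apply Theorem~\ref{copies} with $\eps=\frac1{15}$ to Bob's operator, which depends only on $Y$. Alice sends $k$ copies of her message and Bob measures $\{G,I-G\}$. He is correct with probability at least $\frac35$, and a constant number of repetitions raises this to $\frac23$.
\qed

The bound for one prover in \cite{A06} is $O(ca\log^2a)$. For random access coding, where $X\in\{0,1\}^N$ and $f(X,i)=X_i$, Nayak \cite{N99} proved $\mathrm Q^1(f)=\Omega(N)$. Thus one prover requires $ca=\Omega(N)$, as conjectured in \cite[Section 1]{A06}. A classical protocol with $c=O(N/a+\log N)$ is given there. For competing provers we get $cab^2=\Omega(N)$.

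\subsection{Alternating entangled proofs}
In the hierarchy $\cls{QEPH}$ of Grewal and Yirka \cite{GY24}, the provers take turns. Each may entangle a new message with his or her earlier ones. As shown there, the value equals that of the one-turn game with the same referee: either prover can play the successive marginals of an optimal one-turn strategy. Advice does not affect this argument. Hence $\cls{QEPH/qpoly}\subseteq\cls{PSPACE/poly}$, even with polynomially many turns.

\section{Relation to Previous Work}\label{related}

\noindent{\bf Randomized fictitious play.}~
In \cite{GK95}, each player of a matrix game draws a strategy with probability exponential in its accumulated payoff. The paper \cite{EMMR13} carries this over to convex sets. Its analysis bounds the expected growth of the normalization factors, and then converts a bound on these integrals into a bound at every point. Lemmas~\ref{l1} and~\ref{l2} are operator versions of these two steps, for one player at a time. The growth bound in \cite{GK95,EMMR13} rests on a cancellation between the payoff terms of the two players, and the same cancellation gives Lemma~\ref{l4}. We do not run the dynamics itself, since it reuses each sample many times and quantum samples cannot be copied.

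\medskip

\noindent{\bf Removing one prover.}~
Aaronson \cite{A06} amplifies the verifier and then tries many witnesses in turn. Harrow, Lin and Montanaro \cite{HLM17} later repaired a step of his proof. The resulting theorem assumes that the verifier holds independent copies of one state. To remove the no-prover with it, the referee would need copies of the yes-prover's message, and a dishonest yes-prover can entangle them. Lemma~\ref{l2} is an operator inequality, so it applies to entangled messages as well.

\medskip

\noindent{\bf Sparse strategies.}~
Alth\"ofer \cite{Al94} and Lipton and Young \cite{LY94} replace a mixed strategy by a few samples from it. Ghosh and Watrous \cite{GW20} use this idea for one-turn quantum games in which one message is classical or is measured first. We use it with quantum samples. For classical samples, Lemma~\ref{l1} is the moment bound behind the matrix Chernoff inequality of Ahlswede and Winter \cite{AW02}.

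\medskip

\noindent{\bf Learning the advice.}~
Replacing a quantum state by a short list of inputs on which a hypothesis fails is due to Aaronson \cite{A05}. Section~\ref{s-advice} uses the multiplicative weights form of his argument \cite{ACHKN18} and contains nothing new.

\medskip

\noindent{\bf Oracles and other models.}~
Hiding a Haar-random state in a unitary oracle goes back to Aaronson and Kuperberg \cite{AK07}, and the hybrid argument to Bennett et al.\ \cite{BBBV97}. The fixed points in Section~\ref{s-compare} are matrix versions of logit equilibria \cite{MP95}. Aaronson \cite{A18} showed that quantum advice also gives $\cls{ALL}$ when measurements are non-collapsing. Proposition~\ref{coin} stays within ordinary quantum mechanics. We have not seen it stated, although its ingredients are known.

\section{The Algorithm}\label{s-alg}
Let $H$ be an operator on $\sX\otimes\sY$ with $0\preceq H\preceq I$, where $\sY$ has $w\ge1$ qubits and belongs to a maximizing player. For states $\xi$ of $\sX$ and $\sigma$ of $\sY$, write
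\[
H^\sigma=\Tr_{\sY}[H(I\otimes\sigma)]\qquad\mbox{and}\qquad\lambda(\xi)=\max_\sigma\Tr H(\xi\otimes\sigma).
\]
Take $t$ copies of $\sX$ and a single copy of $\sY$. Let $H_j$ be $H$ acting on the $j$th copy of $\sX$ and on $\sY$, and let $H^\sigma_j$ be $H^\sigma$ acting on the $j$th copy of $\sX$. The unnormalized Gibbs response to the $t$ samples is $\exp(\eta\sum_jH_j)$. Our \emph{potential} is its normalization factor
\begin{equation}\label{potential}
Z=\Tr_{\sY}\exp\Big(\eta\sum_{j=1}^tH_j\Big),
\end{equation}
which is a positive definite operator on $\sX^{\otimes t}$. For an accuracy $\delta\in(0,1]$ we set
\begin{equation}\label{elim}
\eta=\frac\delta4,\qquad t=\left\lceil\frac{8w}{\delta^2}\right\rceil,\qquad E_\delta(H)=\frac{\ln Z}{(1+\delta)\eta t}.
\end{equation}
Algorithm~\ref{algo1} applies this construction once for each prover.

\begin{algorithm}[ht]
\caption{Measuring the value of a game}
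\label{algo1}
\begin{algorithmic}[1]
\REQUIRE The operator $R$, an accuracy $\eps$, and copies of an unknown state $\alpha$
\ENSURE A bit whose expectation is within $\eps$ of $v_R(\alpha)$
\STATE $\delta:=\eps/2$; $t:=\lceil8b/\delta^2\rceil$; $t':=\lceil8at/\delta^2\rceil$; $k:=tt'$
\STATE $F:=E_\delta(I-R)$, with $\sX=\sC\otimes\sA$ and $\sY=\sB$\label{first}
\STATE $G:=E_\delta(I-F)$, with $\sX=\sC^{\otimes t}$ and $\sY=\sA^{\otimes t}$\label{second}
\STATE Measure $\alpha^{\otimes k}$ with $\{G,I-G\}$
\RETURN $1$ on the first outcome and $0$ on the second
\end{algorithmic}
\end{algorithm}

\section{Analysis}\label{analysis}
The proof of Theorem~\ref{main} has three parts. We first bound the expected potential when the samples are independent. We then show that the logarithm of the potential dominates the payoff of every fixed response, whatever the state of the samples; together these facts give Theorem~\ref{copies}. Finally we replace the copies of the advice by a string. Sections~\ref{s-compare} and~\ref{s-oracle} prove Theorem~\ref{oracle}, and Section~\ref{s-coin} proves Proposition~\ref{coin}. For operators, $\|\cdot\|$ denotes the operator norm.

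\subsection{Bounding the expected potential}
The terms $H_j$ share the register $\sY$ and do not commute. We dominate them by nonnegative matrices that do.

\begin{lemma}\label{l1}
For every state $\xi$, every $t\ge1$ and every $\eta\in(0,1]$,
\[
\Tr(\xi^{\otimes t}Z)\le2^w\exp\big(t(\eta\lambda(\xi)+2\eta^2)\big).
\]
\end{lemma}
\proof
Enlarging $\sX$ by a purifying register, on which $H$ acts trivially, changes neither side. So assume $\xi=\proj\psi$. Let $P_0=\proj\psi$ and $P_1=I-P_0$ act on $\sX$, and put
\[
h=\begin{pmatrix}\lambda(\xi)&1/2\\1/2&1\end{pmatrix},
\]
with rows and columns indexed by $0$ and $1$. Then $\|P_iHP_{i'}\|\le h_{ii'}$. Indeed, $P_0HP_0=P_0\otimes\langle\psi|H|\psi\rangle$, where the second factor is positive semidefinite with largest eigenvalue $\lambda(\xi)$. Also $P_0HP_1=P_0(H-\frac12I)P_1$, and $\|H-\frac12I\|\le\frac12$.

For $s\in\{0,1\}^t$ let $\Pi_s=P_{s_1}\otimes\cdots\otimes P_{s_t}\otimes I_\sY$. These projectors sum to the identity. Let $h_j$ be the $2^t\times2^t$ matrix that acts as $h$ on the $j$th tensor factor and as the identity on the others. The block $\Pi_sH_j\Pi_{s'}$ vanishes unless $s$ and $s'$ agree outside position $j$. Hence
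\[
\|\Pi_sH_j\Pi_{s'}\|\le(h_j)_{ss'}\qquad\mbox{for all }s,s'.
\]
Write $\mathbf 0$ for the all-zero string. Inserting $\sum_s\Pi_s$ between consecutive factors and using the triangle inequality, we get for every integer $p\ge0$
\[
\Big\|\Pi_{\mathbf 0}\Big(\sum_jH_j\Big)^p\,\Pi_{\mathbf 0}\Big\|\le\Big(\Big(\sum_jh_j\Big)^p\Big)_{\mathbf{00}}.
\]
Multiply by $\eta^p/p!$ and sum over $p$. Since the $h_j$ act on different tensor factors,
\[
\big\|\Pi_{\mathbf 0}\,e^{\eta\sum_jH_j}\,\Pi_{\mathbf 0}\big\|\le\big(e^{\eta\sum_jh_j}\big)_{\mathbf{00}}=\big((e^{\eta h})_{00}\big)^t .
\]
From $\|h\|\le\frac32$ and $\eta\le1$ we obtain
\[
(e^{\eta h})_{00}\le1+\eta\lambda(\xi)+\eta^2\left(e^{3/2}-\tfrac52\right)\le e^{\eta\lambda(\xi)+2\eta^2}.
\]
Finally, $\Tr(\xi^{\otimes t}Z)=\Tr\big(\Pi_{\mathbf 0}e^{\eta\sum_jH_j}\Pi_{\mathbf 0}\big)$, and $\Pi_{\mathbf 0}$ has rank $2^w$.
\qed

\subsection{Bounding the number of copies}
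We use two standard facts about positive definite matrices \cite[Chapter V]{Bh97}. The logarithm is operator monotone: $M\succeq M'$ implies $\ln M\succeq\ln M'$. It is also operator concave, so that $\ln(J^*MJ)\succeq J^*(\ln M)J$ for every isometry $J$.

\begin{lemma}\label{l2}
For every state $\sigma$ of $\sY$, we have $\ln Z\succeq\eta\sum_{j=1}^tH_j^\sigma$.
\end{lemma}
\proof
The right-hand side is linear in $\sigma$, so we may take $\sigma=\proj\phi$. Let $J$ be the isometry $z\mapsto z\otimes\phi$. Computing the partial trace in (\ref{potential}) in an orthonormal basis that contains $\phi$ shows that $Z\succeq J^*e^{\eta\sum_jH_j}J$. Therefore
\[
\ln Z\succeq\ln\big(J^*e^{\eta\sum_jH_j}J\big)\succeq J^*\Big(\eta\sum_jH_j\Big)J=\eta\sum_jH_j^\sigma .
\]
\qed

\begin{lemma}\label{l3}
The operator $E=E_\delta(H)$ satisfies $0\preceq E\preceq I$ and
\begin{align}
\Tr(\xi^{\otimes t}E)&\le\lambda(\xi)+\delta&&\mbox{for every state $\xi$ of $\sX$},\label{up}\\
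E&\succeq\frac1t\sum_{j=1}^tH_j^\sigma-\delta I&&\mbox{for every state $\sigma$ of $\sY$}.\label{low}
\end{align}
In particular, $|\Tr(\xi^{\otimes t}E)-\lambda(\xi)|\le\delta$ for every $\xi$.
\end{lemma}
\proof
Let $E_0=(\eta t)^{-1}\ln Z=(1+\delta)E$, and note that $w/(\eta t)\le\delta/2$ by (\ref{elim}). Since $Z\preceq2^we^{\eta t}I$, we have $E_0\preceq(1+\delta/2)I$, and so $E\preceq I$.

Let $\bar H=\frac1t\sum_jH_j^\sigma$, so that $0\preceq\bar H\preceq I$. Lemma~\ref{l2} gives $E\succeq\bar H/(1+\delta)$. This implies both $E\succeq0$ and (\ref{low}).

By concavity of the scalar logarithm, applied in an eigenbasis of $Z$, and by Lemma~\ref{l1},
\[
\Tr(\xi^{\otimes t}E)\le\Tr(\xi^{\otimes t}E_0)\le\frac{\ln\Tr(\xi^{\otimes t}Z)}{\eta t}\le\lambda(\xi)+2\eta+\frac w{\eta t}\le\lambda(\xi)+\delta .
\]
The last assertion follows by taking in (\ref{low}) a state $\sigma$ that attains $\lambda(\xi)$.
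\qed

\proofof{Theorem~\ref{copies}}
For one prover, apply Lemma~\ref{l3} with $H=R$ and $\delta=\eps$.

For two provers, let $F$ and $G$ be as in Algorithm~\ref{algo1}. They do not depend on $\alpha$. Step~\ref{second} is legitimate because $0\preceq F\preceq I$. Fix $\alpha$, put $v=v_R(\alpha)$, and let $\rho^*$ and $\sigma^*$ be optimal strategies in (\ref{saddle}). Define
\[
\mu=\max_\omega\Tr\big[(I-F)(\alpha^{\otimes t}\otimes\omega)\big],
\]
where $\omega$ ranges over all states of $\sA^{\otimes t}$, entangled or not. We claim that $|\mu-v|\le\delta$.

For $H=I-R$ we have $\lambda(\alpha\otimes\rho^*)=1-v$. Taking $\omega=(\rho^*)^{\otimes t}$ and applying (\ref{up}) gives $\mu\ge v-\delta$.

Conversely, let $\omega$ be arbitrary, with marginals $\omega_1,\ldots,\omega_t$. The strategy $\sigma^*$ holds every $\omega_j$ to a payoff of at most $v$. So (\ref{low}) gives
\[
\Tr F(\alpha^{\otimes t}\otimes\omega)\ge\frac1t\sum_{j=1}^t\big(1-\Tr R(\alpha\otimes\omega_j\otimes\sigma^*)\big)-\delta\ge1-v-\delta .
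\]
Hence $\mu\le v+\delta$, which proves the claim.

In step~\ref{second} the register $\sY$ has $at$ qubits, and $\lambda(\alpha^{\otimes t})=\mu$. Lemma~\ref{l3} yields $|\Tr(G\alpha^{\otimes tt'})-\mu|\le\delta$. The total error is at most $2\delta=\eps$, and $k=tt'=O(ab^2/\eps^6)$.
\qed

\subsection{Using classical advice}\label{s-advice}
\proofof{Theorem~\ref{main}}
Let $L$ satisfy (\ref{promise}) and fix $n$. After padding, the registers have the same sizes for all $x\in\{0,1\}^n$. Let $G_x$ be the operator that Algorithm~\ref{algo1} builds from $R_x$ with $\eps=\frac1{15}$. It acts on $m=\poly(n)$ qubits. Put $M_x=G_x$ if $x\in L$ and $M_x=I-G_x$ otherwise. By Theorem~\ref{copies},
\begin{equation}\label{good}
\Tr(M_x\alpha_n^{\otimes k})\ge\tfrac35\qquad\mbox{for all }x\in\{0,1\}^n .
\end{equation}

We construct a list $x_1,x_2,\ldots$, starting from the empty list. Let $\gamma=\frac1{40}$. Given the first $\ell$ entries, set
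\[
\Phi(\ell)=\Tr\exp\Big(\gamma\sum_{i\le\ell}M_{x_i}\Big),\qquad\tau_\ell=\frac1{\Phi(\ell)}\exp\Big(\gamma\sum_{i\le\ell}M_{x_i}\Big).
\]
If some $x$ has $\Tr(M_x\tau_\ell)<\frac{11}{20}$, append it; otherwise stop. When $x$ is appended, the Golden--Thompson inequality $\Tr e^{K+K'}\le\Tr(e^Ke^{K'})$ and the bound $e^{\gamma M_x}\preceq(1+\gamma^2)I+\gamma M_x$ give
\[
\Phi(\ell+1)\le\Phi(\ell)\exp\left(\tfrac{11}{20}\gamma+\gamma^2\right).
\]
On the other hand, $\Phi(0)=2^m$, and (\ref{good}) implies $\Phi(\ell)\ge\exp(\frac35\gamma\ell)$. So the process stops at some $\ell\le1600m$.

The classical advice is the list $x_1,\ldots,x_\ell$ together with one membership bit for each entry. The number $\Tr(G_x\tau_\ell)$ is at least $\frac{11}{20}$ for $x\in L$ and at most $\frac9{20}$ for $x\notin L$. It remains to approximate this number in polynomial space.

Iterated sums and products of rational matrices can be computed in space polylogarithmic in the input size, and a constant number of such computations can be composed \cite{Bo77}; see \cite{JW09} for a similar use. All our matrices have order $2^{\poly(n)}$. The number $\Tr(G_x\tau_\ell)$ is obtained from the referee's gates in a constant number of stages, each of one of the following kinds:
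\begin{itemize}
\item iterated sums and products, partial traces, and division by a number that is at least $1$;
\item the exponential of a matrix of norm $\poly(n)$, for which $\poly(n)$ Taylor terms suffice;
\item the logarithm of a matrix $Z$ with $I\preceq Z\preceq\Lambda I$, where $\Lambda=2^{\poly(n)}$, for which $2^{\poly(n)}$ terms of the series $\ln Z=(\ln\Lambda)I-\sum_{j\ge1}(I-Z/\Lambda)^j/j$ suffice.
\end{itemize}
Each stage magnifies errors by at most $2^{\poly(n)}$. So $\poly(n)$ bits of precision per entry are enough, and (A2) provides the gates to this precision. Thus $L\in\cls{PSPACE/poly}$. By counting, this class is not $\cls{ALL}$.
\qed

\subsection{Comparing two games}\label{s-compare}
We turn to Theorem~\ref{oracle}. Here there is no register $\sC$, and $\sA$ and $\sB$ have at most $w$ qubits each. For a Hermitian $H$ on $\sA\otimes\sB$, write $H(\rho,\sigma)=\Tr H(\rho\otimes\sigma)$ and $\val H=\max_\rho\min_\sigma H(\rho,\sigma)$. We attach a short list of vectors to each game, in such a way that two games of different value must differ on a vector from one of their two lists.

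Call $(\rho,\sigma)$ a \emph{Gibbs pair} of $H$ if each state is the Gibbs response to the other:
\[
\rho\propto\exp\big(\Tr_\sB[H(I\otimes\sigma)]\big),\qquad\sigma\propto\exp\big(-\Tr_\sA[H(\rho\otimes I)]\big).
\]
Such a pair exists by Brouwer's fixed point theorem. We represent it by the purifications
\[
u=(\sqrt\rho\otimes I)\sum_i\ket i\ket i,\qquad v=(\sqrt\sigma\otimes I)\sum_i\ket i\ket i,
\]
and by the unit vector $z=u\otimes v$. Operators on $\sA\otimes\sB$ act trivially on the purifying registers. The distance $d$ between two pairs is given by $d^2=\|u-u'\|^2+\|v-v'\|^2$.

\begin{lemma}\label{l4}
Take Gibbs pairs of $H$ and $H'$ with vectors $z,z'$ and distance $d$, and let $\Delta=H-H'$. Then
\begin{equation}\label{two}
d\le\|\Delta\|\qquad\mbox{and}\qquad d\le\tfrac12\big(\|\Delta z\|+\|\Delta z'\|\big)+\tfrac14\|\Delta\|d^2 .
\end{equation}
\end{lemma}
\proof
For positive numbers $r,r'$, the Cauchy--Schwarz inequality applied to $\int_{r'}^r\theta^{-1/2}d\theta$ gives $4(\sqrt r-\sqrt{r'})^2\le(r-r')(\ln r-\ln r')$. Let $\rho$ have eigenpairs $(r_i,e_i)$ and let $\rho'$ have eigenpairs $(r'_j,e'_j)$. Summing the scalar inequality with weights $|\langle e_i,e'_j\rangle|^2$ yields
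\[
4\|u-u'\|^2=4\Tr(\sqrt\rho-\sqrt{\rho'})^2\le\Tr(\rho-\rho')(\ln\rho-\ln\rho').
\]
The same holds for $\sigma$ and $\sigma'$. Now substitute the Gibbs equations. The normalization factors drop out, because $\rho-\rho'$ and $\sigma-\sigma'$ have trace zero. Adding the two inequalities, we get
\begin{align*}
4d^2&\le H(\rho-\rho',\sigma)-H'(\rho-\rho',\sigma')-H(\rho,\sigma-\sigma')+H'(\rho',\sigma-\sigma')\\
&=\Delta(\rho,\sigma')-\Delta(\rho',\sigma),
\end{align*}
since the terms $H(\rho,\sigma)$ and $H'(\rho',\sigma')$ cancel between the players.

With $p=u\otimes v'$ and $q=u'\otimes v$, the last expression equals $\operatorname{Re}\langle p-q,\Delta(p+q)\rangle$. As $\|p-q\|\le\|u-u'\|+\|v-v'\|\le2d$, we obtain $d\le\frac12\|\Delta(p+q)\|$. The first bound in (\ref{two}) follows from $\|p+q\|\le2$. The second follows from
\[
p+q=z+z'-(u-u')\otimes(v-v'),
\]
in which the last term has norm at most $d^2/2$.
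\qed

By the first bound, the Gibbs pair of $H$ is unique and depends continuously on $H$. Fix an integer $\beta\ge1$. For $0\le j\le\beta^2$, let $z_j(R)$ be the vector of the Gibbs pair of $(j/\beta)R$.

\begin{lemma}\label{l5}
Let $0\preceq R,R'\preceq I$, and suppose that
\begin{equation}\label{small}
\|(R-R')z_j(R)\|+\|(R-R')z_j(R')\|\le\frac1{2\beta^2}\qquad\mbox{for }j=1,\ldots,\beta^2 .
\end{equation}
Then $|\val R-\val R'|\le(2w+4)/\beta$.
\end{lemma}
\proof
Let $d_j$ be the distance between the Gibbs pairs of $(j/\beta)R$ and $(j/\beta)R'$. We show by induction that $d_j\le1/\beta$. Clearly $d_0=0$. By the first bound in (\ref{two}), each of the two pairs moves by at most $1/\beta$ when $j$ increases by one. So $d_{j-1}\le1/\beta$ implies $d_j\le3/\beta$. Since $j/\beta\le\beta$ and $\|R-R'\|\le1$, the second bound then gives
\[
d_j\le\frac\beta2\cdot\frac1{2\beta^2}+\frac\beta4\cdot\frac3\beta\,d_j ,
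\]
that is, $d_j\le1/\beta$.

Let $(\rho,\sigma)$ be the Gibbs pair of $\beta R$, with vector $z$, and let $z'$ be the vector for $\beta R'$. By the Gibbs variational principle, $\rho$ maximizes $\beta R(\cdot,\sigma)$ plus the von Neumann entropy, which lies in $[0,w]$. Hence $\val R\le R(\rho,\sigma)+w/\beta$. The same argument for $\sigma$ gives $\val R\ge R(\rho,\sigma)-w/\beta$. Thus $\val R$ is within $w/\beta$ of $\langle z,Rz\rangle$, and likewise for $R'$. Finally,
\[
|\langle z,Rz\rangle-\langle z',R'z'\rangle|\le\|(R-R')z\|+2\|z-z'\|\le\frac1{2\beta^2}+\frac{2\sqrt2}\beta\le\frac4\beta .
\]
\qed

\subsection{Constructing the oracle}\label{s-oracle}
Let $N=2^n$. A \emph{table} $T$ consists of an orthonormal basis $\psi_1,\ldots,\psi_N$ of $\mathbb C^N$ and unit vectors $\phi_{x,j}\in\mathbb C^N$, for $x\in\{0,1\}^n$ and $j\in[N]$. Define the mutually orthogonal projectors
\[
P_{x,j}=\proj x\otimes\proj{\psi_j}\otimes\proj{\phi_{x,j}} .
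\]
For $i\in[N]$ and $S\subseteq\{0,1\}^n$, let
\begin{equation}\label{orc}
Q(T,i,S)=\sum_{x\notin S}P_{x,i},\qquad U(T,i,S)=I-2\Big(\sum_{x,j}P_{x,j}-Q(T,i,S)\Big).
\end{equation}
Our oracle has one such reflection for each $n$, and controlled queries are allowed.

Given the advice $\psi_i$ and a witness $\phi$, one query tests whether $\ket x\otimes\psi_i\otimes\phi$ lies in the $(-1)$-eigenspace of $U(T,i,S)$. If $x\in S$, the witness $\phi_{x,i}$ passes with certainty. If $x\notin S$, every witness fails. So the union of the chosen sets $S$, over all $n$, is in $\cls{QMA/qpoly}$ relative to the oracle.

We need concentration of measure in the following form \cite[Theorem 5.17]{Me19}. Let $f$ be a real function of any number of independent Haar-random $N\times N$ unitaries. If $f$ is $\kappa$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt metrics, then
\begin{equation}\label{conc}
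\Pr[|f-\EE f|\ge\theta]\le2\exp\left(-\frac{(N-2)\theta^2}{24\kappa^2}\right).
\end{equation}

\begin{lemma}\label{l6}
Let $s=s(n)\ge1$ be an integer-valued polynomial and let $n$ be large enough. Consider a referee that makes at most $s$ queries to $U(T,i,S)$, and receives $s$ bits of advice and messages of $s$ qubits. Then there are $T,i,S$ such that no advice string makes the referee decide $S$.
\end{lemma}
\proof
Suppose otherwise. We first find two sets that are decided on average with the same advice, and then show that the referee cannot tell them apart.

Let $R_{y,x}(U)$ be the referee's operator for advice $y$, input $x$ and oracle $U$. It is a product of fixed contractions and at most $2s$ controlled copies of $U=U^*$. Choose $T$ at random: the $\psi_j$ are the columns of a Haar unitary, and each $\phi_{x,j}$ is the first column of a further independent Haar unitary. Put
\[
m(y,x,S)=\EE_T\val R_{y,x}(U(T,i,S)).
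\]
By symmetry this mean does not depend on $i$.

If the unitaries move by a distance $r$, then $U$ changes by at most $8r$ in operator norm, and the value by at most $16sr$. Fix $i$ and $S$. By (\ref{conc}) and a union bound over the $2^sN$ pairs $(y,x)$, there is a table for which all the values are within $\frac1{20}$ of their means. Let $y(S)$ be an advice string that decides $S$ for this table. Then
\[
m(y(S),x,S)\ge\tfrac23-\tfrac1{20}\ \mbox{ for }x\in S,\qquad m(y(S),x,S)\le\tfrac13+\tfrac1{20}\ \mbox{ for }x\notin S .
\]
Since $2^N>2^s$, two different sets $S,S'$ have the same string $y$. After exchanging them if necessary, there is an $x_0\in S\setminus S'$, and
\begin{equation}\label{gap}
m(y,x_0,S)-m(y,x_0,S')>\tfrac15 .
\end{equation}

Now draw one random table $T$ and two independent uniform indices $i,i'$. Let $U,Q$ be given by (\ref{orc}) for $(T,i,S)$, and $U',Q'$ for $(T,i',S')$. Then $U-U'=2(Q-Q')$, and so $(U-U')^2\preceq8(Q+Q')$. The vectors $\phi_{x,i}$ with $x\notin S$ do not occur in $U$, and averaging over them gives $\EE[Q\mid U]\preceq I/N$. The index $i'$ does not occur in $U$ either, and averaging over it gives $\EE[Q'\mid U]\preceq I/N$. The same reasoning applies with the two oracles exchanged. Hence
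\begin{equation}\label{hidden}
\EE[(U-U')^2\mid U]\preceq\frac{16}NI,\qquad\EE[(U-U')^2\mid U']\preceq\frac{16}NI .
\end{equation}

Let $R=R_{y,x_0}(U)$ and $R'=R_{y,x_0}(U')$, and let $z$ be a unit vector determined by $U$. Replace the queries one at a time, keeping $U$ in those applied first. This bounds $\|(R-R')z\|$ by a sum of at most $2s$ terms $\|(U-U')\zeta\|$, where each $\zeta$ has norm at most $1$ and is determined by $U$. By (\ref{hidden}),
\[
\EE\|(R-R')z\|\le\frac{8s}{\sqrt N}.
\]
By symmetry, the same holds for a unit vector determined by $U'$.

Take $\beta=60s$. By Markov's inequality and a union bound over $j$, condition (\ref{small}) fails with probability at most $32\beta^4s/\sqrt N=o(1)$. When it holds, Lemma~\ref{l5} gives $|\val R-\val R'|\le(2s+4)/\beta\le\frac1{10}$. Values lie in $[0,1]$, so the left-hand side of (\ref{gap}) is at most $\frac1{10}+o(1)$. This is a contradiction.
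\qed

\proofof{Theorem~\ref{oracle}}
Enumerate the oracle referees, each with a polynomial bound $s$ on its resources. For each in turn, choose a large $n$ at which the oracle is not yet fixed. At every other unfixed length that the referee can query on inputs of length $n$, fix the oracle to an arbitrary reflection of the form (\ref{orc}). These queries are now fixed gates. Choose the oracle and the set $S$ at length $n$ by Lemma~\ref{l6}. Any lengths that remain unfixed are treated arbitrarily in the same way. The resulting language is in $\cls{QMA/qpoly}$, and no referee decides it with classical advice. The two inequalities follow from $\cls{QMA/poly}\subseteq\QS/\cls{poly}$ and $\cls{QMA/qpoly}\subseteq\QS/\cls{qpoly}$.
\qed

\subsection{Adding public coins}\label{s-coin}
\proofof{Proposition~\ref{coin}}
Consider randomized advice first. For each input and each outcome of the coins, the verifier's final operator is an average, over the advice string, of operators between $0$ and $I$ on $w=\poly(n)$ qubits. By the matrix Hoeffding inequality \cite[Theorem 1.3]{T12}, the mean of $\ell$ samples differs from this average by more than $\frac1{10}$ in norm with probability at most $2^{w+1}e^{-\ell/800}$. So one sample of size $\poly(n)$ is accurate for all inputs of length $n$ and all coins. Together with the verifier, it determines the language at length $n$. By counting, $\cls{QMAM/rpoly}\ne\cls{ALL}$.

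Now let $L$ be any language. Let $\FF$ be a prime field with $100n<|\FF|\le200n$, and let $f:\FF^n\to\FF$ be the multilinear extension of the indicator of $L\cap\{0,1\}^n$. The advice is the uniform superposition of $\ket{\theta,r,f(r)}$ over $\theta\in\FF\setminus\{0\}$ and $r\in\FF^n$. On input $x$, the verifier substitutes $y=(r-x)/\theta$ and copies $y$, which produces
\[
\chi\ \propto\ \sum_{\theta\ne0,\ y}\ket{\theta,y,f(x+\theta y)}_\sV\,\ket y_\sW .
\]
The prover sends a register of type $\sV$ and receives one coin.
\begin{itemize}
\item On heads, he sends a register of type $\sW$. The verifier runs a swap test between the two received registers and $\chi$.
\item On tails, he sends a polynomial $g$ of degree at most $n$. The verifier measures the first message, obtains $(\theta,y,e)$, and accepts if $g(0)=1$ and $g(\theta)=e$.
\end{itemize}
If $x\in L$, the prover prepares his own copy of $\chi$. On tails he measures $\sW$ and sends $g(\theta)=f(x+\theta y)$. He is always accepted.

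Let $x\notin L$, and let $\varphi$ be the squared fidelity between the first message and the marginal of $\chi$ on $\sV$. On heads, the verifier accepts with probability at most $(1+\varphi)/2$. On tails, Uhlmann's theorem shows that the two messages are within trace distance $\sqrt{1-\varphi}$ of a state obtained from $\chi$ by a channel acting on $\sW$. In that state, $\theta$ is uniform and independent of $(y,g)$. If $g(0)=1$, then $g$ differs from the polynomial $\theta\mapsto f(x+\theta y)$, and so agrees with it on at most $n$ points. Thus the verifier accepts on tails with probability at most $\frac1{100}+\sqrt{1-\varphi}$.

Whether $\varphi\le\frac12$ or $\varphi>\frac12$, the overall acceptance probability is at most $\frac78$. Kitaev and Watrous \cite{KW00} proved that maximum acceptance probabilities multiply when three-message protocols are run in parallel and all must accept. Their theorem allows arbitrary verifier operations, including the preparation of the advice. Nine parallel runs therefore reduce the error below $\frac13$.
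\qed

\section{Conclusion}
The normalization factor of a Gibbs response can be measured on quantum samples, and it can stand in for a prover. Using it twice shows that competing provers cannot help a referee extract exponentially many bits from quantum advice.

Three questions remain. The first is Aaronson's case of $\cls{QMA}(2)$. Our proof controls entangled samples through one strategy $\sigma^*$ that answers all of them, and two cooperating provers offer no such strategy. The second, also from \cite{A06}, is whether $\cls{QMA/qpoly}\subseteq\cls{PP/poly}$; Theorem~\ref{oracle} does not decide it. The third is whether $O(a+b)$ copies suffice in Theorem~\ref{copies} at constant accuracy, as they do for classical randomized advice.

\end{document}
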